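\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Diag}{Diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Ab}{\bar{A}}
\newcommand{\Et}{\widetilde{E}}
\newcommand{\intK}{K^{\circ}}
\newcommand{\psistar}{\psi^{+}_{*}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\wnorm}[1]{\lVert #1\rVert_{\omega}}
\newcommand{\fnorm}[1]{\lVert #1\rVert_{F}}
\newcommand{\opnorm}[1]{\lVert #1\rVert_{\mathrm{op}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
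\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Dimension-Square Mixing of Dikin Walks\\ Without Differentiating the Lewis Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Song and Zhang proved that the regularized Lee--Sidford Dikin walk samples from a log-concave density with an $L$-Lipschitz potential on a polytope of radius $R$ in $\Ot((d^2+dL^2R^2)\log(w/\delta))$ steps from a $w$-warm start. We give a short proof of this theorem. The inverse of the Lee--Sidford metric is the zero of a monotone map, so its distance from any guess is bounded by the residual of that guess. Taking the guess from the linearized equation gives an expansion of the metric whose error involves only linear functions of the step. Gaussian fourth moments and the Poincar\'e inequality then bound the acceptance ratio. For $n$ inequalities, we obtain $O((d^2\log^6 n+dL^2R^2)\log(w/\delta))$ steps. The same reduction proves the companion theorem for the log-det walk on spectrahedra and removes its extra logarithmic factors.
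\end{abstract}

\section{Introduction}

The Dikin walk of Kannan and Narayanan~\cite{kn12} samples from a polytope by proposing steps shaped by a local metric and passing them through a Metropolis filter. With the logarithmic barrier, it needs $O(nd)$ steps for $n$ inequalities in dimension $d$. Weighting the inequalities was expected to bring this down to $\Ot(d^2)$~\cite{cdwy18,llv20}. Three recent works confirm this for the Lee--Sidford metric: Lu~\cite{lu26} and Chen and Kook~\cite{ck26} treat exponential targets, and Song and Zhang~\cite{sz26} treat all convex Lipschitz potentials.

The obstacle is that the filter evaluates the metric at the random proposal, and the metric is built from Lewis weights, which are defined only implicitly. To bound the acceptance probability at every point, all three works differentiate the weights at least twice and control the derivatives at points that depend on the proposal. This leads to the following question:
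\begin{center}
\emph{Can the metric at the proposal be controlled using only the current point?}
\end{center}
We show that it can. We solve the linearized Lewis equation at the current point and substitute the solution into the exact equation at the proposal. A monotonicity inequality then shows that this solution is accurate enough.

\subsection{Our results}

Our main result is a new proof of~\cite[Theorem~1.1]{sz26}, with an explicit scale.

\begin{theorem}[Polytopes, informal version of Theorem~\ref{thm:poly}]\label{thm:intro-poly}
Let $K\subseteq B_2(0,R)$ be a full-dimensional polytope in $\R^d$ with $n$ inequalities, and let $\pi\propto e^{-f}\mathbf 1_K$, where $f$ is convex and $L$-Lipschitz. Scale the Lee--Sidford metric by $\Theta(\log^6 n)$ and add $L^2I$. From a $w$-warm start, the lazy Dikin walk in this metric is $\delta$-close to $\pi$ in total variation after
\[
O\big((d^2\log^6 n+dL^2R^2)\log(w/\delta)\big)
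\]
steps.
\end{theorem}

The formal version allows every proposal radius $r\le1$ and every larger scale, so it covers the parameters of~\cite{sz26}. The only facts about Lewis weights that it imports are their existence and uniqueness.

The same reduction gives~\cite[Theorem~1.2]{sz26}. Here $\psistar$ is the matrix leverage parameter of that paper, which we recall in Section~\ref{sec:spec}.

\begin{theorem}[Spectrahedra, informal version of Theorem~\ref{thm:spec}]\label{thm:intro-spec}
Let $K\subseteq B_2(0,R)$ be a strictly feasible spectrahedron in $\R^d$ with $n\times n$ blocks, and let $\pi$ be as above. Scale the log-det metric by $\Theta(\psistar)$ and add $L^2I$. From a $w$-warm start, the lazy Dikin walk in this metric is $\delta$-close to $\pi$ in total variation after $O((\psistar nd+dL^2R^2)\log(w/\delta))$ steps.
\end{theorem}

In~\cite{sz26}, the scale and the first term of this bound carry an additional factor of order $\log^2(nd)$. Both of our theorems concern exact metrics. We do not revisit the implementations with approximate metrics in the appendix of~\cite{sz26}.

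\subsection{Related work}

Kook and Vempala~\cite{kv24} introduced average self-concordance to control the reverse proposal and obtained $\Ot(d^{5/2})$ steps with Lewis weights. Kook~\cite{k26} improved this to $\Ot(d^{9/4})$ and identified gaps in the earlier dimension-square claims of~\cite{llv20,gkmsz24}. The regularizer $L^2I$ is due to Mangoubi and Vishnoi~\cite{mv23}. For the uniform target, a different sampler with $\Ot(n)$ iterations appears in~\cite{gsty26}.

Table~\ref{tab:proofs} compares the known dimension-square proofs. The first argument of Chen and Kook needs only first derivatives, because it controls acceptance at most points instead of all points. However, its step size depends on $w$ and $\delta$, and its bound grows as $\log^4(w/\delta)$, so it does not give Theorem~\ref{thm:intro-poly} even for the uniform target. Their second argument and that of Lu give chi-square bounds for exponential targets that do not depend on the size of the potential. We recover that rate in Remark~\ref{rem:linear}.

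\begin{table}[ht]
\caption{Dimension-square proofs for the Lee--Sidford walk. The last column gives the order to which the weights are differentiated.}\label{tab:proofs}
\centering\small
\begin{tabular}{@{}lllll@{}}
\toprule
Reference & Target & Acceptance & Main tools & Order\\
\midrule
\cite{lu26} & Exponential & Every point & Analytic frames, Wiener chaos & Logarithmic\\
\cite{ck26}, Theorem 1 & Exponential & Most points & Mixed trace, $s$-conductance & First\\
\cite{ck26}, Theorem 2 & Exponential & Every point & Mixed trace, Gr\"onwall bootstrap & Second\\
\cite{sz26} & Lipschitz & Every point & Bootstrap, Stein identity, cutoff & Second\\
This paper & Lipschitz & Every point & Monotonicity, Gaussian moments & None\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Ideas taken from earlier work.}
We follow~\cite{sz26} in normalizing the regularized proposal and in pairing the linear part of the log determinant with the reverse quadratic form. Splitting that form into a cubic Gaussian polynomial and a quartic remainder is the approach of Sachdeva and Vishnoi~\cite{sv16} for the logarithmic barrier. Our monotone map is the gradient of a penalized form of the determinant-maximization problem that defines Lewis weights~\cite{l78,cp15}. Bounding the distance to a minimizer by a gradient is standard for self-concordant functions~\cite{nn94}, and approximate Lewis fixed points are studied in~\cite{cp15,flps22}. Our linearized equation is a form of the Jacobian of Lee and Sidford~\cite[Lemmas~24 and~25]{ls19}. The conductance argument is the usual one~\cite{kn12,llv20}. The new step is Lemma~\ref{lem:expansion}, which replaces the stability, Hessian, and Stein estimates of~\cite[Sections~4.3--4.5]{sz26}.

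\paragraph{Organization.}
Section~\ref{sec:overview} outlines the argument, and Section~\ref{sec:prelim} fixes definitions and states the imported results. We prove Theorem~\ref{thm:intro-poly} in Section~\ref{sec:poly} and Theorem~\ref{thm:intro-spec} in Section~\ref{sec:spec}.

\section{Technical overview}\label{sec:overview}

We ignore logarithmic factors in this section.

\paragraph{What must be bounded.}
Choose coordinates in which the metric $H$ is the identity at the current point $x$. A proposal is $x+\eta h$, where $h\sim N(0,Q)$ with $Q\preceq I$, and we want to take $\eta\approx d^{-1/2}$. The main term of the logarithmic acceptance ratio is $\ip{hh^\top-Q}{H(x+\eta h)-I}$. For the Lee--Sidford metric, it can be written as $\ip{Y}{\beta}_\omega$. Here the inner product on $\R^n$ is weighted by the Lewis weights $\omega$ at $x$, whose sum is $d$. The entries of $Y$ are centered squares of Gaussians, so $\wnorm{Y}\approx\sqrt d$, and $\beta_i$ is the relative change in the contribution of constraint $i$ to the metric.

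If $\beta$ were a linear function $\ell$ of the step, this term would be an odd cubic polynomial in $h$, and the Poincar\'e inequality would bound it by $\eta\sqrt d$. It therefore suffices to show $\wnorm{\beta-\ell}\lesssim d^{-1/2}$. A Taylor bound in terms of the length of the step gives only $\eta^2\norm h^2\approx1$.

\paragraph{A residual in place of a Taylor remainder.}
The matrix $H(x+\eta h)^{-1}$ is the zero of an explicit monotone map $F$. We evaluate $F$ at the solution of the linearized equation. The first-order terms cancel, and the residual is bounded by entrywise squares of linear functions of the step. Monotonicity passes this bound to the true solution:
\[
\wnorm{\beta-\ell}\lesssim\wnorm{\ell^2}+\wnorm{\zeta^2},
\]
where $\zeta$ is the relative change in the slacks. Every entry of $\ell$ and $\zeta$ is a Gaussian of standard deviation about $\eta$ or less. Hence the right side is about $\eta^2\sqrt d\approx d^{-1/2}$, as required.

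\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The letters $C,c$ stand for positive universal constants that may change between occurrences. We write $\norm v$ for the Euclidean norm in the coordinates in use and $\norm v_M^2=v^\top Mv$. Symmetric matrices carry the inner product $\ip XY=\tr[XY]$ and the norms $\fnorm\cdot$ and $\opnorm\cdot$. Products, powers, and functions of vectors in $\R^n$ are taken entrywise, and $1$ also denotes the all-ones vector. A law $\mu$ is \emph{$w$-warm} for $\pi$ if $d\mu/d\pi\le w$.

\subsection{Polytopes and Lewis weights}

Let $K=\{x:Ax\ge b\}$ be bounded with nonempty interior $\intK$, where $A\in\R^{n\times d}$ has no zero row. Set
\[
p:=\max\{4,\,2(1+\log n)\},\qquad m:=p/2-1 .
\]
For $x\in\intK$, let $a_{x,i}^\top$ be row $i$ of $A$ divided by the slack $(Ax-b)_i$. The \emph{$\ell_p$-Lewis weights} $\omega_{x,i}>0$ and the \emph{Lee--Sidford metric} $H(x)$ are the unique solution~\cite{l78,cp15,ls19} of
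\begin{equation}\label{eq:lewis}
H(x)=\sum_{i=1}^n\omega_{x,i}^{1-2/p}a_{x,i}a_{x,i}^\top,
\qquad
\omega_{x,i}^{2/p}=a_{x,i}^\top H(x)^{-1}a_{x,i}.
\end{equation}
Equivalently, the weights are the leverage scores of the rows $\omega_{x,i}^{1/2-1/p}a_{x,i}^\top$. In particular, $\omega_{x,i}\le1$ and $\sum_i\omega_{x,i}=d$. A linear change of coordinates leaves the weights unchanged and transforms $H$ as a quadratic form.

\subsection{The walk and regular metrics}

Let $K\subseteq B_2(0,R)$ be a convex body, let $f$ be convex and $L$-Lipschitz on $K$, and let $\pi\propto e^{-f}\mathbf1_K$. A \emph{metric} $H$ assigns a positive definite matrix to each point of $\intK$.

\begin{definition}[Dikin walk]\label{def:walk}
Given a scale $\kappa$ and a radius $r$, put $G(x):=\kappa H(x)+L^2I$ and $q_x:=N(x,\frac{r^2}{d}G(x)^{-1})$. With probability $\frac12$, the walk stays at $x$. Otherwise it draws $y\sim q_x$, and if $y\in\intK$, it moves to $y$ with probability $\min\{1,R_x(y)\}$, where
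\[
R_x(y):=\frac{e^{-f(y)}q_y(x)}{e^{-f(x)}q_x(y)} .
\]
We write $P$ for this kernel, which is reversible for $\pi$, and $P_x$ for its one-step law from $x$.
\end{definition}

Linear coordinates are \emph{normalized at $x$} if $H(x)=I$ in them. In such coordinates we write
\[
E(v):=H(x+v)-I .
\]

\begin{definition}[Regular metric]\label{def:regular}
Let $\Gamma,\nu\ge1$. A metric is \emph{$(\Gamma,\nu)$-regular} if the following hold at every $x\in\intK$, in coordinates normalized at $x$.
\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=3em]
\item If $\norm v<1$, then $x+v\in\intK$. If both $x+v$ and $x-v$ lie in $K$, then $\norm v^2\le\nu$.
\item If $\norm v\le1/(2\Gamma)$, then $\fnorm{E(v)}\le\Gamma\norm v$.
\item If $0\prec Q\preceq I$, $h\sim N(0,Q)$, and $\eta>0$, then
\[
\E\Big[\,\big|\ip{hh^\top-Q}{E(\eta h)}\big|\,\mathbf1_{\norm{\eta h}\le1/(2\Gamma)}\Big]\le\Gamma\eta\sqrt d+\Gamma^2\eta^2d .
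\]
\end{enumerate}
\end{definition}

These conditions do not depend on the choice of normalized coordinates, and they remain true when $\Gamma$ increases. Conditions (R1) and (R2) are versions of the symmetry and strong self-concordance of~\cite{llv20}, and (R3) plays the role of average self-concordance~\cite{kv24}. By (R2), a regular metric is continuous.

\subsection{Analytic and geometric inputs}

Besides Pinsker's inequality $\dtv^2\le\frac12D_{\mathrm{KL}}$, we use three classical results.

\begin{lemma}[{Gaussian Poincar\'e inequality; \cite[Theorem~3.20]{blm13}}]\label{lem:poincare}
If $h\sim N(0,Q)$ with $Q\preceq I$ and $Z$ is a polynomial, then $\operatorname{Var}Z(h)\le\E\norm{\nabla Z(h)}^2$. In particular, if $Z$ is odd, then $\E Z(h)^2\le\E\norm{\nabla Z(h)}^2$.
\end{lemma}

For distinct $x,z\in\intK$, let $x',z'$ be the endpoints of the chord of $K$ through them, in the order $x',x,z,z'$. Their \emph{cross ratio} is
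\[
\sigma(x,z):=\frac{\norm{z-x}\,\norm{z'-x'}}{\norm{x-x'}\,\norm{z'-z}} .
\]

\begin{lemma}[{Cross-ratio isoperimetry; \cite[Theorem~2.5]{lv07}}]\label{lem:iso}
Let $\pi$ be a log-concave law supported on $K$, and let $S_1,S_2,S_3$ be a measurable partition of $K$ with $\sigma(x,z)\ge\sigma_0$ for all $x\in S_1$, $z\in S_2$. Then $\pi(S_3)\ge\sigma_0\,\pi(S_1)\pi(S_2)$.
\end{lemma}

\begin{lemma}[{Cheeger's inequality; \cite[Theorem~2.1]{ls88}}]\label{lem:cheeger}
Let $P$ be $\frac12$-lazy and reversible for $\pi$, and suppose that $\int_SP_x(S^c)\,d\pi(x)\ge\Phi\,\pi(S)$ whenever $\pi(S)\le\frac12$. Then the spectral gap of $P$ is at least $\Phi^2/8$. Hence $\chi^2(\mu P^t\Vert\pi)\le e^{-t\Phi^2/4}\chi^2(\mu\Vert\pi)$ for every law $\mu$.
\end{lemma}

\section{Proof of Theorem~\ref{thm:intro-poly}}\label{sec:poly}

\subsection{Main theorem}

\begin{theorem}[Polytopes; formal version of Theorem~\ref{thm:intro-poly}]\label{thm:poly}
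There is a universal constant $C$ with the following property. Let $K\subseteq B_2(0,R)$ be a full-dimensional polytope in $\R^d$ with $n$ inequalities, let $f$ be convex and $L$-Lipschitz on $K$, and let $\pi\propto e^{-f}\mathbf1_K$. Run the walk of Definition~\ref{def:walk} with the Lee--Sidford metric, any $r\in(0,1]$, and any $\kappa\ge Cp^6$. If $\mu_0$ is $w$-warm and $0<\delta<1$, then $\dtv(\mu_0P^t,\pi)\le\delta$ for all
\[
t\ge Cr^{-2}\,(\kappa d^2+dL^2R^2)\log(w/\delta).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:ls-regular}, the metric is $(\Gamma,ed)$-regular with $\Gamma=O(p^3)$. Lemma~\ref{lem:mixing} then gives the bound.
\end{proof}

\subsection{The Lewis equation at the endpoint}\label{sec:endpoint}

Until the end of Section~\ref{sec:fluct}, we fix $x\in\intK$ and use coordinates normalized at $x$. Write $\omega_i:=\omega_{x,i}$. By Eq.~\eqref{eq:lewis}, we have $a_{x,i}=\omega_i^{1/p}k_i$ for unit vectors $k_i$ that satisfy
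\[
\sum_i\omega_ik_ik_i^\top=I .
\]
Give $\R^n$ the inner product $\ip u{u'}_\omega:=\sum_i\omega_iu_iu_i'$. For symmetric $X$ and $u\in\R^n$, define the row map and its adjoint by
\[
(\D X)_i:=k_i^\top Xk_i,\qquad \D^*u=\sum_i\omega_iu_ik_ik_i^\top .
\]
Thus $\D I=1$, $\D^*1=I$, and $\norm{\D X}_\infty\le\opnorm X$.

\begin{lemma}[Row map]\label{lem:row}
For all symmetric $X$ and all $u\in\R^n$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\wnorm{\D X}\le\fnorm X$ and $\fnorm{\D^*u}\le\wnorm u$;
\item $\wnorm{(\D X)^2}\le\fnorm{X^2}$ and $\fnorm{(\D^*u)^2}\le\wnorm{u^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $(\D X)^2\le\D(X^2)$ entrywise. Summing with weights $\omega_i$ gives $\wnorm{\D X}^2\le\tr[X^2]$, and an operator has the same norm as its adjoint. This proves (i). The same entrywise inequality and (i) give the first half of (ii).

Let $U$ have rows $\sqrt{\omega_i}\,k_i^\top$, so that $\D^*u=U^\top\Diag(u)U$. Since $U^\top U=I$, we have $UU^\top\preceq I$, and hence $0\preceq(\D^*u)^2\preceq\D^*(u^2)$. The Frobenius norm is monotone on positive semidefinite matrices, so (i) gives the second half of (ii).
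\end{proof}

A step $v$ multiplies slack $i$ by $1+\zeta_i$, where $\zeta_i=\zeta_i(v):=\omega_i^{1/p}k_i^\top v$. Since $\omega_i\le1$,
\begin{equation}\label{eq:zeta}
\norm\zeta_\infty\le\norm v,\qquad\wnorm\zeta\le\norm v .
\end{equation}
Suppose $\norm v<1$. Then $y:=x+v$ lies in $\intK$, and $a_{y,i}=\omega_i^{1/p}k_i/(1+\zeta_i)$. Put $M:=H(y)^{-1}$. Eliminating the weights from Eq.~\eqref{eq:lewis} at $y$ and using $2m+2=p$, we obtain
\[
M^{-1}=\sum_i(a_{y,i}^\top Ma_{y,i})^m\,a_{y,i}a_{y,i}^\top
=\sum_i\omega_i(1+\zeta_i)^{-p}(k_i^\top Mk_i)^m\,k_ik_i^\top .
\]
In other words, $F(M)=0$, where
\[
F(N):=\D^*\big((1+\zeta)^{-p}(\D N)^m\big)-N^{-1}\qquad(N\succ0).
\]

\begin{lemma}[The residual bounds the error]\label{lem:residual}
If $0\prec N\preceq2I$ and $\fnorm{F(N)}\le\frac14$, then $\fnorm{N-M}\le8\fnorm{F(N)}$.
\end{lemma}

\begin{proof}
Let $J:=N-M$, which we may assume is nonzero. Since $F(M)=0$ and $M^{-1}-N^{-1}=M^{-1}JN^{-1}$,
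\[
\ip{F(N)}{J}
=\big\langle(1+\zeta)^{-p}\big((\D N)^m-(\D M)^m\big),\ \D N-\D M\big\rangle_\omega+\fnorm{M^{-1/2}JN^{-1/2}}^2 .
\]
The first term is nonnegative because $s\mapsto s^m$ is increasing on $(0,\infty)$. The second is at least $\fnorm J^2/(\opnorm M\opnorm N)$, where $\opnorm N\le2$ and $\opnorm M\le2+\fnorm J$. By Cauchy--Schwarz,
\[
\fnorm J\le2(2+\fnorm J)\fnorm{F(N)}\le4\fnorm{F(N)}+\tfrac12\fnorm J .\qedhere
\]
\end{proof}

\subsection{A second-order expansion of the metric}

We now choose the guess $N=I+X$. The operator $\D\D^*$ is positive semidefinite for $\ip\cdot\cdot_\omega$, so $I+m\D\D^*$ is invertible and its inverse is a contraction. Define the linear functions of $v$
\begin{equation}\label{eq:linear}
\ell:=-p\,(I+m\D\D^*)^{-1}\zeta,\qquad X:=-\D^*\ell .
\qquad\text{They satisfy}\quad \ell=m\D X-p\zeta .
\end{equation}
By Eq.~\eqref{eq:zeta} and Lemma~\ref{lem:row}(i),
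\begin{equation}\label{eq:ell}
\fnorm X\le\wnorm\ell\le p\norm v,\qquad
\norm\ell_\infty\le m\opnorm X+p\norm\zeta_\infty\le\tfrac12p^2\norm v .
\end{equation}
We measure the error of this guess by
\begin{equation}\label{eq:err}
\Err(v):=\wnorm{\ell^2}+\wnorm{\zeta^2}
\le\norm\ell_\infty\wnorm\ell+\norm\zeta_\infty\wnorm\zeta\le p^3\norm v^2 .
\end{equation}

\begin{lemma}[Expansion]\label{lem:expansion}
There is a universal $c_0\in(0,1)$ such that, if $\norm v\le c_0p^{-3}$, then
\[
E(v)=\D^*\beta\quad\text{for some }\beta\in\R^n\text{ with}\quad\wnorm{\beta-\ell(v)}\le Cp^3\,\Err(v).
\]
\end{lemma}

\begin{proof}
Let $\varphi(s,t):=(1+s)^m(1+t)^{-p}$. On the square $|s|,|t|\le1/p$, we have $1+s,1+t\ge\frac34$ and $\varphi\le C$. Hence the first partial derivatives of $\varphi$ are at most $Cp$ in absolute value there, and the second are at most $Cp^2$. By Eqs.~\eqref{eq:zeta} and~\eqref{eq:ell}, both $\norm\zeta_\infty$ and $\opnorm X$ are at most $1/(2p)$.

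\emph{The residual.} Put $\epsilon:=\varphi(\D X,\zeta)-1-\ell$. Since $\ell=m\D X-p\zeta$, Taylor's theorem for $\varphi$ gives $|\epsilon|\le Cp^2((\D X)^2+\zeta^2)$ entrywise. By Lemma~\ref{lem:row}(ii),
\[
\wnorm{(\D X)^2}\le\fnorm{X^2}\le\wnorm{\ell^2},
\]
and therefore $\wnorm\epsilon\le Cp^2\Err(v)$. Since $\D^*(1+\ell)=I-X$, we have
\[
F(I+X)=\D^*(1+\ell+\epsilon)-(I+X)^{-1}=\D^*\epsilon-X^2(I+X)^{-1}.
\]
Thus $\fnorm{F(I+X)}\le\wnorm\epsilon+2\fnorm{X^2}\le Cp^2\Err(v)$.

\emph{The error.} By Eq.~\eqref{eq:err}, the last bound is at most $Cc_0^2/p$. We choose $c_0$ so that it is at most $1/(16p)$. Lemma~\ref{lem:residual} then gives
\[
\fnorm{M-I-X}\le\min\{Cp^2\Err(v),\,1/(2p)\},
\]
and in particular $\opnorm{M-I}\le1/p$. Set $\beta:=\varphi(\D(M-I),\zeta)-1$. The equation $F(M)=0$ says that $E(v)=\D^*\beta$. Finally, since $\varphi$ is $Cp$-Lipschitz on the square,
\[
\wnorm{\beta-\ell}\le\wnorm\epsilon+\wnorm{\varphi(\D(M-I),\zeta)-\varphi(\D X,\zeta)}
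\le\wnorm\epsilon+Cp\fnorm{M-I-X}\le Cp^3\Err(v).\qedhere
\]
\end{proof}

\subsection{The centered fluctuation}\label{sec:fluct}

\begin{lemma}[Regularity of the Lee--Sidford metric]\label{lem:ls-regular}
The Lee--Sidford metric is $(\Gamma,ed)$-regular with $\Gamma=Cp^3$.
\end{lemma}

\begin{proof}
We take $\Gamma\ge p^3/c_0$, so that Lemma~\ref{lem:expansion} applies whenever $\norm v\le1/(2\Gamma)$.

\emph{Condition (R1).} The first part follows from Eq.~\eqref{eq:zeta}. If $x\pm v\in K$, then $\norm\zeta_\infty\le1$, and H\"older's inequality gives $\norm v^2=\sum_i\omega_i^{1-2/p}\zeta_i^2\le n^{2/p}d^{1-2/p}\le ed$.

\emph{Condition (R2).} By Lemma~\ref{lem:expansion} and Eqs.~\eqref{eq:ell} and~\eqref{eq:err}, for $\norm v\le c_0p^{-3}$ we have
\[
\fnorm{E(v)}\le\wnorm\beta\le p\norm v+Cp^6\norm v^2\le Cp^3\norm v .
\]

\emph{Condition (R3).} Let $Y:=\D(hh^\top-Q)$ and $Z(h):=\ip Y{\ell(h)}_\omega$. If $\norm{\eta h}\le1/(2\Gamma)$, then Lemma~\ref{lem:expansion} gives
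\begin{equation}\label{eq:split}
\big|\ip{hh^\top-Q}{E(\eta h)}\big|=|\ip Y\beta_\omega|\le\eta\,|Z(h)|+Cp^3\eta^2\,\wnorm Y\,\Err(h).
\end{equation}
The right side is defined for every $h$, so we may drop the indicator and bound its expectation.

Let $g(u):=(k_i^\top u)_{i\le n}$, so that $\wnorm{g(u)}=\norm u$ and $Y=g(h)^2-\E[g(h)^2]$. The entries of $g(h)$, $\ell(h)$, and $\zeta(h)$ are centered Gaussians. Since $Q\preceq I$, Eqs.~\eqref{eq:zeta} and~\eqref{eq:ell} give
\[
\E g_i(h)^2\le1,\qquad\E\zeta_i(h)^2\le1,\qquad\E\ell_i(h)^2\le p^4,\qquad\sum_i\omega_i\,\E\ell_i(h)^2\le p^2d .
\]
Any two centered Gaussians $\xi,\xi'$ satisfy $\E[\xi^2\xi'^2]\le3\,\E\xi^2\,\E\xi'^2$. Together with $\sum_i\omega_i=d$, this yields
\begin{equation}\label{eq:moments}
\E\wnorm Y^2\le3d,\qquad\E\Err(h)^2\le Cp^6d,\qquad\E\wnorm{g(h)\ell(h)}^2\le3p^2d .
\end{equation}
By Cauchy--Schwarz, the second term of Eq.~\eqref{eq:split} has mean at most $Cp^6\eta^2d$.

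For the first term, $Z$ is an odd polynomial with
\[
\ip{\nabla Z(h)}u=2\ip{g(h)\ell(h)}{g(u)}_\omega+\ip Y{\ell(u)}_\omega .
\]
Hence $\norm{\nabla Z(h)}\le2\wnorm{g(h)\ell(h)}+p\wnorm Y$, and Lemma~\ref{lem:poincare} with Eq.~\eqref{eq:moments} gives $\E Z(h)^2\le Cp^2d$. The expectation in (R3) is therefore at most $Cp\eta\sqrt d+Cp^6\eta^2d$.
\end{proof}

\subsection{From regularity to mixing}

In this subsection, $K$ is any convex body in $B_2(0,R)$, the metric $H$ is $(\Gamma,\nu)$-regular, $\kappa\ge64\Gamma^2$, and $0<r\le1$.

In coordinates normalized at $x$, the regularizer is a constant positive semidefinite matrix. Hence $G(x)=\kappa Q^{-1}$ for some $0\prec Q\preceq I$, and
\[
G(x+v)=\kappa\,Q^{-1/2}(I+\Et)\,Q^{-1/2},\qquad\Et:=Q^{1/2}E(v)Q^{1/2}.
\]
If $\norm v\le1/(2\Gamma)$, then (R2) gives $\fnorm\Et\le\Gamma\norm v\le\frac12$. Since $\log(1+\lambda)\ge\lambda-\lambda^2$ for $|\lambda|\le\frac12$,
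\begin{equation}\label{eq:logdet}
\log\det(I+\Et)\ge\tr\Et-\Gamma^2\norm v^2,\qquad\text{where }\tr\Et=\ip Q{E(v)} .
\end{equation}

\begin{lemma}[Acceptance]\label{lem:accept}
For every $x\in\intK$, the set $\mathcal A_x:=\{y\in\intK:R_x(y)\ge e^{-7}\}$ satisfies $q_x(\mathcal A_x)\ge\frac78$.
\end{lemma}

\begin{proof}
The proposal is $y=x+\eta h$ with $h\sim N(0,Q)$ and $\eta=r/\sqrt{\kappa d}$, so $\Gamma\eta\sqrt d\le\frac18$. By Markov's inequality, $h^\top Q^{-1}h\le16d$ with probability at least $\frac{15}{16}$. On this event, $\norm{\eta h}\le4\eta\sqrt d\le1/(2\Gamma)$, so $y\in\intK$ by (R1). Also, since $G(x)\succeq L^2I$ in the original coordinates,
\[
f(y)-f(x)\le\norm{y-x}_{G(x)}\le4r\le4 .
\]
By the formula for the Gaussian density and Eq.~\eqref{eq:logdet},
\[
2\log\frac{q_y(x)}{q_x(y)}=\log\det(I+\Et)-h^\top E(\eta h)h\ge-\ip{hh^\top-Q}{E(\eta h)}-\tfrac14 .
\]
The right side of (R3) is less than $\frac14$. By Markov's inequality, after discarding a further event of probability at most $\frac1{16}$, the inner product above is at most $4$. Then $\log R_x(y)\ge-4-\frac{17}8\ge-7$.
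\end{proof}

\begin{lemma}[Kernel overlap]\label{lem:overlap}
Let $\Delta:=r/(5\sqrt d)$ and $\gamma:=e^{-7}/16$. If $x,z\in\intK$ and $\norm{z-x}_{G(x)}\le\Delta$, then $\dtv(P_x,P_z)\le1-\gamma$.
\end{lemma}

\begin{proof}
In coordinates normalized at $x$, the step $v:=z-x$ satisfies $\Gamma\norm v\le\Gamma\Delta/\sqrt\kappa\le\frac1{40}$, so $\fnorm\Et\le\frac1{40}$. By Eq.~\eqref{eq:logdet},
\[
D_{\mathrm{KL}}(q_x\Vert q_z)=\frac12\Big(\tr\Et-\log\det(I+\Et)+\frac d{r^2}\norm v_{G(z)}^2\Big)
\le\frac12\Big(\frac1{1600}+\frac{41}{40}\cdot\frac1{25}\Big)\le\frac1{32}.
\]
Pinsker's inequality gives $\dtv(q_x,q_z)\le\frac18$. By Lemma~\ref{lem:accept}, the density $\min\{q_x,q_z\}$ has mass at least $1-\frac38\ge\frac18$ on $\mathcal A_x\cap\mathcal A_z$. On this set, both $P_x$ and $P_z$ dominate $\frac12e^{-7}\min\{q_x,q_z\}$.
\end{proof}

\begin{lemma}[Mixing]\label{lem:mixing}
The walk satisfies $\chi^2(\mu_0P^t\Vert\pi)\le e^{-ct/T}\chi^2(\mu_0\Vert\pi)$, where $T:=r^{-2}d(\kappa\nu+L^2R^2)$. If $\mu_0$ is $w$-warm and $0<\delta<1$, then $\dtv(\mu_0P^t,\pi)\le\delta$ for all $t\ge CT\log(w/\delta)$.
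\end{lemma}

\begin{proof}
Let $x,z\in\intK$ be distinct, and put $v:=(z-x)/\sigma(x,z)$. By the definition of the cross ratio, $\norm v\le\min\{\norm{x-x'},\norm{z'-z}\}$, so $x\pm v\in K$. Thus $\norm v_{H(x)}^2\le\nu$ by (R1), and $\norm v\le R$ in the original coordinates. It follows that
\begin{equation}\label{eq:cross}
\norm{z-x}_{G(x)}\le\sigma(x,z)\sqrt{\kappa\nu+L^2R^2}.
\end{equation}

Fix $S$ with $\pi(S)\le\frac12$, and define
\[
S_1:=\{x\in\intK\cap S:P_x(S^c)<\gamma/2\},\qquad
S_2:=\{z\in\intK\setminus S:P_z(S)<\gamma/2\},
\]
and $S_3:=K\setminus(S_1\cup S_2)$. For $x\in S_1$ and $z\in S_2$, we have $\dtv(P_x,P_z)>1-\gamma$. Lemma~\ref{lem:overlap} and Eq.~\eqref{eq:cross} then give $\sigma(x,z)\ge\sigma_0:=1/(5\sqrt T)$.

We claim that $\pi(S_3)\ge\sigma_0\pi(S)/8$. If $\pi(S_1)<\pi(S)/2$ or $\pi(S_2)<\pi(S^c)/2$, then $\pi(S_3)\ge\pi(S)/2$, and $\sigma_0\le1$. Otherwise, the claim follows from Lemma~\ref{lem:iso}. By reversibility and $\pi(\partial K)=0$,
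\[
2\int_SP_x(S^c)\,d\pi(x)=\int_SP_x(S^c)\,d\pi(x)+\int_{S^c}P_z(S)\,d\pi(z)\ge\frac\gamma2\,\pi(S_3).
\]
Lemma~\ref{lem:cheeger} with $\Phi=\gamma\sigma_0/32$ proves the first statement. The second follows from $\dtv^2\le\chi^2$ and $\chi^2(\mu_0\Vert\pi)\le w$.
\end{proof}

\begin{remark}[Linear terms in the potential]\label{rem:linear}
Lemma~\ref{lem:mixing} also holds for $f(y)=f_0(y)+\theta^\top y$, where $f_0$ is convex, $\theta$ is arbitrary, and $L$ is the Lipschitz constant of $f_0$ alone. To see this, define $\mathcal A_x$ using $f_0$. Following~\cite[Section~2.2]{lu26}, intersect $\mathcal A_x\cap\mathcal A_z$ in Lemma~\ref{lem:overlap} with $\{y:\theta^\top y\le\min\{\theta^\top x,\theta^\top z\}\}$. On this set, the linear term can only increase the two Metropolis ratios. The set has mass at least $\frac12$ under $q_x$ or $q_z$, so the common mass is still at least $\frac12-\frac38=\frac18$. With $f_0=0$, we recover the $\Ot(d^2)$ chi-square rate of~\cite{lu26,ck26} for exponential targets.
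\end{remark}

\section{Proof of Theorem~\ref{thm:intro-spec}}\label{sec:spec}

\subsection{Main theorem}

Let $S(x):=A_0+\sum_{a=1}^dx_aA_a$ for symmetric $n\times n$ matrices $A_a$, and let $K:=\{x:S(x)\succeq0\}$. We assume that $K\subseteq B_2(0,R)$ and that $S$ is positive definite at some point, and hence on all of $\intK$. The \emph{log-det metric} is $H(x)_{ab}:=\tr[S(x)^{-1}A_aS(x)^{-1}A_b]$.

In coordinates normalized at $x$, the matrices $\Ab_a:=S(x)^{-1/2}A_aS(x)^{-1/2}$ are orthonormal for the Frobenius inner product. The \emph{leverage operator} $\Psi(x):=\sum_a\Ab_a^2$ has trace $d$ and is unchanged by a rotation of these coordinates. As in~\cite{sz26}, we set $\psistar:=\max\{1,\sup_{x\in\intK}\opnorm{\Psi(x)}\}$.

\begin{theorem}[Spectrahedra; formal version of Theorem~\ref{thm:intro-spec}]\label{thm:spec}
There is a universal constant $C$ with the following property. Let $K$ be as above, let $f$ be convex and $L$-Lipschitz on $K$, and let $\pi\propto e^{-f}\mathbf1_K$. Run the walk of Definition~\ref{def:walk} with the log-det metric, any $r\in(0,1]$, and any $\kappa\ge C\psistar$. If $\mu_0$ is $w$-warm and $0<\delta<1$, then $\dtv(\mu_0P^t,\pi)\le\delta$ for all
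\[
t\ge Cr^{-2}\,(\kappa nd+dL^2R^2)\log(w/\delta).
\]
\end{theorem}

\begin{proof}
Combine Lemma~\ref{lem:ld-regular} with Lemma~\ref{lem:mixing}.
\end{proof}

\subsection{Regularity of the log-det metric}

This metric is explicit, so we can expand it directly.

\begin{lemma}\label{lem:ld-regular}
The log-det metric is $(\Gamma,n)$-regular with $\Gamma=C\sqrt{\psistar}$.
\end{lemma}

\begin{proof}
Normalize at $x$, and write $\Ab(v):=\sum_av_a\Ab_a$, so that $\fnorm{\Ab(v)}=\norm v$. For a step $v$, put $V:=\Ab(v)$. Then $S(x+v)=S(x)^{1/2}(I+V)S(x)^{1/2}$.

\emph{Condition (R1).} If $\norm v<1$, then $I+V\succ0$. If $x\pm v\in K$, then $\opnorm V\le1$, so $\norm v^2=\fnorm V^2\le n$.

\emph{Condition (R2).} Let $\norm v\le\frac12$ and $W:=(I+V)^{-1}$, so that $\opnorm W\le2$. Then $E(v)_{ab}=\ip{W\Ab_aW-\Ab_a}{\Ab_b}$. The matrix
\[
W\Ab_aW-\Ab_a=-W(V\Ab_a+\Ab_aV+V\Ab_aV)W
\]
has Frobenius norm at most $10\fnorm{V\Ab_a}$. By Bessel's inequality,
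\[
\fnorm{E(v)}^2\le100\sum_a\fnorm{V\Ab_a}^2=100\tr[V^2\Psi(x)]\le100\,\psistar\norm v^2 .
\]

\emph{Condition (R3).} Again let $\norm v\le\frac12$. In an orthonormal eigenbasis of $V$ with eigenvalues $\lambda_j$,
\[
u^\top E(v)u=\sum_{j,k}\Ab(u)_{jk}^2\Big(\frac1{(1+\lambda_j)(1+\lambda_k)}-1\Big).
\]
The bracket differs from $-\lambda_j-\lambda_k$ by at most $C(\lambda_j^2+\lambda_k^2)$. Hence
\begin{equation}\label{eq:ld-taylor}
\big|u^\top E(v)u+2\tr[V\Ab(u)^2]\big|\le C\tr[V^2\Ab(u)^2].
\end{equation}
Rotate the coordinates so that $Q$ is diagonal, and put
\[
B:=\Ab(h),\qquad\Psi_Q:=\E[B^2]=\sum_aQ_{aa}\Ab_a^2,\qquad Z(h):=\tr[B^3-B\Psi_Q].
\]
Applying Eq.~\eqref{eq:ld-taylor} with $v=\eta h$ to $u=h$ and to each coordinate vector, we obtain, for $\norm{\eta h}\le\frac12$,
\begin{equation}\label{eq:ld-split}
\big|\ip{hh^\top-Q}{E(\eta h)}\big|\le2\eta\,|Z(h)|+C\eta^2\big(\tr[B^4]+\tr[B^2\Psi_Q]\big).
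\end{equation}
Since $0\preceq\Psi_Q\preceq\Psi(x)$, we have $\E\tr[B^2\Psi_Q]=\tr[\Psi_Q^2]\le\psistar d$. As in the four-trace bound of~\cite{sz26}, Cauchy--Schwarz gives $\tr[\Ab_a\Ab_b\Ab_a\Ab_b]\le\tr[\Ab_a^2\Ab_b^2]$. Wick's formula then yields
\[
\E\tr[B^4]=\sum_{a,b}Q_{aa}Q_{bb}\big(2\tr[\Ab_a^2\Ab_b^2]+\tr[\Ab_a\Ab_b\Ab_a\Ab_b]\big)\le3\tr[\Psi_Q^2]\le3\psistar d .
\]
Finally, $Z$ is odd and $\partial_aZ=\ip{3B^2-\Psi_Q}{\Ab_a}$. By Lemma~\ref{lem:poincare} and Bessel's inequality, $\E Z(h)^2\le\E\fnorm{3B^2-\Psi_Q}^2\le C\psistar d$. The right side of Eq.~\eqref{eq:ld-split} therefore has mean at most $C\eta\sqrt{\psistar d}+C\eta^2\psistar d$, which proves (R3).
\end{proof}

\end{document}
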